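# The Kalikow-type decomposition of infinite range rates by a single recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galves, Garcia, Löcherbach and Orlandi proved that continuous infinite range jump rates with real spins are mixtures of finite range rates, with explicit weights that do not depend on the configuration. We give a shorter proof with the same hypotheses, clock rates and weights. The kernel of range $k$ is obtained by subtracting the earlier terms of the mixture from the $k$-th lower envelope of the rate, and normalizing. One induction shows that the mixture lies below the rate, and equality follows because the two have the same mass.

## 1. The theorem

We use the setting of [7]. Let $A\subset\mathbb R$ be a Borel set with a finite measure $\varrho$, and give $S=A^{\mathbb Z^d}$ the product topology and $\sigma$-field. Let $V_i(k)$ be the $\ell^1$-ball of radius $k$ about $i\in\mathbb Z^d$, with $V_i(-1)=\emptyset$. When the site $i$ is understood, write $\eta\sim_k\zeta$ if $\eta$ and $\zeta$ agree on $V_i(k)$. A function is *$k$-local* if it depends on $\eta$ only through its restriction to $V_i(k)$.

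The rates are jointly measurable functions $c_i:A\times S\to[0,\infty)$. Put
$$
M_i=\sup_\eta\int_A c_i(a,\eta)\,\varrho(da),\qquad
\omega_{i,k}(a)=\sup_{\eta\sim_k\zeta}|c_i(a,\eta)-c_i(a,\zeta)|,\qquad
\delta_i(k)=\int_A\omega_{i,k}\,d\varrho .
$$
The hypotheses are:

* **(H1)** For $\varrho$-almost every $a$, the function $c_i(a,\cdot)$ is continuous.
* **(H2)** $M_i>0$ for each $i$, and $\sup_i M_i<\infty$.
* **(H3)** $\sup_i\delta_i(k)\to0$ as $k\to\infty$.

The positivity of $M_i$ is implicit in [7], where one divides by it.

Add a symbol $\Delta$, meaning "no jump". Let $A^*=A\cup\{\Delta\}$, let $\varrho^*$ be $\varrho$ plus a unit mass at $\Delta$, and set
$$
c_i(\Delta,\eta)=M_i-\int_Ac_i(a,\eta)\,\varrho(da).
$$
Thus $c_i(\cdot,\eta)$ has $\varrho^*$-integral $M_i$ for every $\eta$. For $k\ge-1$ define the lower envelopes and the weights by
$$
c_i^{[k]}(a,\eta)=\inf_{\zeta\sim_k\eta}c_i(a,\zeta),\qquad
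\alpha_i(k)=\inf_\eta\int_{A^*}c_i^{[k]}(a,\eta)\,\varrho^*(da),\qquad
\lambda_i(k)=\frac{\alpha_i(k)-\alpha_i(k-1)}{M_i},
$$
where $\alpha_i(-2)=0$.

Let $\eta^{i,a}$ be $\eta$ with its value at $i$ replaced by $a$, and let $\eta^{i,\Delta}=\eta$. The generator of the particle system is
$$
\mathcal GF(\eta)=\sum_i\int_Ac_i(a,\eta)\,[F(\eta^{i,a})-F(\eta)]\,\varrho(da).
$$
It acts on measurable $F$ with $\sum_i\operatorname{osc}_iF<\infty$, where $\operatorname{osc}_iF=\sup_{\eta,a}|F(\eta^{i,a})-F(\eta)|$.

**Theorem** ([7, Theorem 1]). *Assume (H1)–(H3). For each site $i$, $\lambda_i$ is a probability distribution on $\{-1,0,1,\dots\}$, and there are jointly measurable functions $p_i^{[k]}(a\mid\eta)$, $k\ge-1$, with the following properties.*

**(a)** *Each $p_i^{[k]}(\cdot\mid\eta)$ is a $k$-local probability density with respect to $\varrho^*$.*

**(b)** *The density $p_i^{[-1]}$ does not depend on $\eta$ and is carried by $A$, that is, $p_i^{[-1]}(\Delta)=0$.*

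**(c)** *For every $\eta$,*
$$
c_i(a,\eta)=M_i\sum_{k\ge-1}\lambda_i(k)\,p_i^{[k]}(a\mid\eta)\qquad\text{for $\varrho^*$-almost every }a\in A^* .
$$

**(d)** *Consequently,*
$$
\mathcal GF(\eta)=\sum_iM_i\sum_{k\ge-1}\lambda_i(k)\int_{A^*}p_i^{[k]}(a\mid\eta)\,[F(\eta^{i,a})-F(\eta)]\,\varrho^*(da).
$$

## 2. Previous work and what is new

Decompositions of this kind are named after Kalikow [9], who treated binary chains of infinite order. The lower envelopes already appear in Berbee [2].

The standard way to obtain the weights $\lambda_i(k)$ is the interval construction of Comets, Fernández and Ferrari [4], which builds on Ferrari, Maass, Martínez and Ney [5]. It was adapted to particle systems with finitely many colors in [6] and with real colors in [7]. Galves and Löcherbach use it again in [8, Proposition 1].

That construction has two stages. First, the increments $c_i^{[k]}-c_i^{[k-1]}$ give a mixture whose weights depend on the configuration. Then this mixture is cut up and reassembled along the common refinement of two partitions of an interval. To our knowledge, this is the simplest previously known route to the theorem as stated.

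Two other arguments prove related statements.

* Bushaw, Gunderson and Kalikow [3] treat countable alphabets with a finite dominating measure by recursively removing deterministic local pieces. They also treat general alphabets under a ratio condition. Their theorems do not prescribe the weights.
* Phi, Löcherbach and Reynaud-Bouret [11, Section 3] decompose intensities by telescoping alone, but their components are not normalized. To obtain a common bound, they assume that the suprema of the increments are summable and use the sum as the clock rate.

**What is new** is the proof, which replaces both stages of the interval construction by the recursion (2) below. The theorem itself belongs to [7]. Removing a minorant and normalizing the remainder is a classical idea, used in the splitting technique of Athreya–Ney [1] and Nummelin [10], and recursive removal is used in [3]. Our observation is that taking a constant fraction of the *whole* unused part of the envelope attains the prescribed weights exactly, on any state space.

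Section 3 is the complete proof, and it uses only basic integration theory. Section 4 shows that the null set in (c) can be chosen independently of $\eta$, and identifies all possible weights. Our kernels differ from those of [7], so Section 5 compares the two constructions and verifies the original kernels as well.

## 3. Proof

Throughout, densities are finite-valued functions, and inequalities hold everywhere unless we say otherwise.

On a measure space, fix a probability density $u$. For integrable $g\ge0$, let $N(g)=g/\!\int g$ if $\int g>0$, and let $N(g)=u$ otherwise. Then $N(g)$ is a probability density, and
$$
t\,N(g)\le g\qquad\text{whenever }0\le t\le\textstyle\int g. \tag{1}
$$

**Lemma.** *Let $f$ be a probability density, and let $0\le f_{-1}\le f_0\le f_1\le\dots\le f$ be measurable. Let $(\lambda_k)_{k\ge-1}$ be a probability distribution such that $\Lambda_k:=\sum_{j\le k}\lambda_j\le\int f_k$ for all $k$. Then*
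$$
\boxed{\;p_k=N\Big(f_k-\sum_{j<k}\lambda_jp_j\Big),\qquad k\ge-1,\;}\tag{2}
$$
*defines probability densities, and $f=\sum_k\lambda_kp_k$ almost everywhere.*

*Proof.* Write $s_k=\sum_{j\le k}\lambda_jp_j$, with $s_{-2}=0$ and $\Lambda_{-2}=0$. Suppose that $p_j$ is defined for $j<k$ and that $s_{k-1}\le f_k$. This holds for $k=-1$.

Then $f_k-s_{k-1}$ is nonnegative, and its integral is at least $\Lambda_k-\Lambda_{k-1}=\lambda_k$. So $p_k$ is defined, and (1) gives $\lambda_kp_k\le f_k-s_{k-1}$. Hence $s_k\le f_k\le f_{k+1}$, which completes the induction.

It follows that $\sum_k\lambda_kp_k\le f$. Both sides have integral $1$, so they agree almost everywhere. ∎

*Proof of the Theorem.* Fix $i$ and drop it from the notation. We check that the envelopes satisfy the hypotheses of the Lemma, and then apply it.

**Measurability.** Set $c(a,\cdot)=0$ for $a$ in a Borel null set containing the exceptional set of (H1). This changes no integral and no conclusion of the theorem. Now $c(a,\cdot)$ is continuous for every $a\in A$, and $c(\Delta,\cdot)$ is upper semicontinuous by Fatou's lemma.

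An upper semicontinuous function has the same infimum on a dense subset as on the whole space. So if $D_k$ is a countable dense subset of $A^{\mathbb Z^d\setminus V(k)}$, then
$$
c^{[k]}(a,\eta)=\inf_{\xi\in D_k}c\big(a,(\eta|_{V(k)},\xi)\big),\qquad a\in A^*. \tag{3}
$$
Thus $c^{[k]}$ is jointly measurable. Likewise, $\omega_k$ is a supremum over a fixed countable dense set of pairs $\eta\sim_k\zeta$, and is measurable.

**The weights.** If $\eta\sim_k\zeta$, then $|c(\Delta,\eta)-c(\Delta,\zeta)|\le\delta(k)$. Hence, for every $\eta$,
$$
0\le c(a,\eta)-c^{[k]}(a,\eta)\le
\begin{cases}\omega_k(a),&a\in A,\\ \delta(k),&a=\Delta.\end{cases}\tag{4}
$$
Integrating gives $M-2\delta(k)\le\alpha(k)\le M$. The envelopes increase with $k$, so $\alpha(k)\uparrow M$ by (H3). Therefore $\lambda$ is a probability distribution, with partial sums $\Lambda_k=\alpha(k)/M$.

**The decomposition.** For each $\eta$, apply the Lemma on $(A^*,\varrho^*)$ with
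$$
f=\frac{c(\cdot,\eta)}M,\qquad f_k=\frac{c^{[k]}(\cdot,\eta)}M,\qquad \lambda_k=\lambda(k),\qquad u=\frac{\mathbf 1_A}{\varrho(A)} .
$$
Here $\varrho(A)>0$ because $M>0$, and $\Lambda_k\le\int f_k$ by the definition of $\alpha(k)$. Call the resulting densities $p^{[k]}(\cdot\mid\eta)$. The Lemma gives (c).

Formula (2) involves only $f_k$ and the earlier densities. By induction, $p^{[k]}$ is therefore $k$-local and jointly measurable, the normalizing integral being measurable by Tonelli's theorem. This is (a).

By the definition of $M$, we have $c^{[-1]}(\Delta)=0$. Also $u(\Delta)=0$, so $p^{[-1]}=N(f_{-1})$ vanishes at $\Delta$. This is (b).

Finally, insert (c) into the generator, noting that $a=\Delta$ contributes nothing. The sums and integrals converge absolutely, with bound $\sum_iM_i\operatorname{osc}_iF<\infty$, so Fubini's theorem gives (d). ∎

## 4. Two complements

We keep the notation and conventions of Section 3.

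**Proposition 1.** *For the kernels (2), the exceptional null set in (c) can be chosen independently of $\eta$.*

*Proof.* For a given $\eta$, write $s=\sum_k\lambda_kp_k$. We know that $s\le f$ everywhere.

Suppose first that $\Lambda_n<1$ for all $n$. If $k>n$ and $\lambda_k>0$, the normalizing constant in (2) lies in $(0,1-\Lambda_n]$. Hence
$$
(1-\Lambda_n)\,p_k\ \ge\ f_k-s_{k-1}\ \ge\ f_n-s .
$$
Multiply by $\lambda_k/(1-\Lambda_n)$ and sum over $k>n$ to get $s-s_n\ge f_n-s$. Letting $n\to\infty$ gives $s\ge\lim_nf_n$ everywhere.

By (4), $\lim_n f_n=f$ outside the set $\{a\in A:\lim_n\omega_n(a)>0\}$. This set does not depend on $\eta$. It is null because $\omega_n$ decreases and $\delta(n)\to0$.

Otherwise, let $n$ be least with $\Lambda_n=1$. Then $\int f_n=1$, so the normalizing constant for $p_n$ is exactly $\lambda_n>0$. Hence $s=s_n=f_n$ everywhere.

By (c), $c(\cdot,\eta)=c(\cdot,\zeta)$ almost everywhere whenever $\eta\sim_n\zeta$. Since $\omega_n$ is a supremum over countably many such pairs, $\omega_n=0$ almost everywhere and $\delta(n)=0$. By (4), $s=f$ outside the null set $\{a\in A:\omega_n(a)>0\}$, which does not depend on $\eta$. ∎

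The Lemma needs only the inequality $\Lambda_k\le\int f_k$, so it also identifies every possible choice of weights. For countable alphabets, the freedom to use lower bounds for $\alpha(k)$ was noted in [4].

**Proposition 2.** *A probability distribution $\mu$ on $\{-1,0,1,\dots\}$ can replace $\lambda$ in the Theorem if and only if*
$$
M\sum_{j\le k}\mu(j)\le\alpha(k)\qquad\text{for all }k\ge-1 .
$$

*Proof.* If the inequalities hold, apply the Lemma with $\mu$, exactly as before.

Conversely, suppose that kernels $q^{[j]}$ satisfy (a) and (c) with weights $\mu$. Fix $\eta$ and $k$. For each $\zeta\sim_k\eta$, locality gives
$$
M\sum_{j\le k}\mu(j)\,q^{[j]}(\cdot\mid\eta)\le c(\cdot,\zeta)\qquad\text{almost everywhere.}
$$
The infimum in (3) is countable, so the right side may be replaced by $c^{[k]}(\cdot,\eta)$. Integrate and take the infimum over $\eta$. ∎

Thus, for the clock rate $M_i$ and the balls $V_i(k)$, the law $\lambda_i$ is the stochastically smallest possible law of the range. In particular, it minimizes the quantity $\sum_k|V_i(k)|\lambda_i(k)$ in the high-noise condition of [7].

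## 5. Comparison with the interval construction

The statement in [7] points to particular kernels, given by formula (3.4) there. We describe them in the notation of the Lemma. Put $f_{-2}=0$ and
$$
d_j=f_j-f_{j-1},\qquad J_j=\Big(\textstyle\int f_{j-1},\int f_j\Big],\qquad I_k=(\Lambda_{k-1},\Lambda_k].
$$
The interval construction sets
$$
\hat p_k=\sum_j\frac{|I_k\cap J_j|}{|I_k|}\,N(d_j), \tag{5}
$$
with $\hat p_k=u$ if $\lambda_k=0$. Formula (3.4) of [7] is (5) written out according to the positions of the endpoints. As printed, it needs two small corrections: it omits the case in which both endpoints of $I_k$ lie in one $J_j$, and its middle term has an extra factor $1/M_i$.

These kernels also satisfy the Theorem. Since $\Lambda_k\le\int f_k$, the interval $I_k$ is covered by $J_{-1},\dots,J_k$ and meets no later $J_j$. This gives (a), and (b) holds because $\hat p_{-1}=p_{-1}$. The $I_k$ cover $(0,1)$, so exchanging the two sums and using (4) gives
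$$
\sum_k\lambda_k\hat p_k=\sum_j|J_j|\,N(d_j)=\sum_jd_j=\lim_jf_j=f\qquad\text{almost everywhere.}
$$
This is (c), and (d) follows as before.

Even in this condensed form, the interval proof builds an auxiliary family of densities with configuration-dependent weights and shows that their mixture is $f$. It then intersects two partitions, reads locality off their relative position, and rearranges a double sum. The proof in Section 3 has none of these steps. It uses one sequence of densities, normalized and local by definition, and one invariant, $s_k\le f_k$.

The recursion is not a rewriting of (5). On two points with counting measure, take
$$
f_{-1}=0,\qquad f_0=(\tfrac12,0),\qquad f_k=f=(\tfrac12,\tfrac12)\ \ (k\ge1),\qquad \lambda_1=\lambda_2=\tfrac12 .
$$
Then (5) gives $\hat p_1=(1,0)$ and $\hat p_2=(0,1)$, whereas (2) gives $p_1=p_2=(\tfrac12,\tfrac12)$.
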